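\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{restated}{Theorem~\ref{thm:main}}
\newcommand{\inter}{\operatorname{int}}

\begin{document}

\title{Diffuse Reflection Diameter in Simple Polygons: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barequet et al.\ showed that $\lfloor n/2\rfloor-1$ diffuse reflections always suffice, and are sometimes needed, to carry light between two interior points of a simple $n$-gon. We give a short, self-contained proof by induction on the size of a pocket of the polygon. The proof uses only visibility from single points, and it does not assume general position.
\end{abstract}

\section{Introduction}

A mirror sends an incoming ray in one direction only, and a polygonal room with mirrors for walls can have a dark spot, as Tokarsky~\cite{T95} showed in answer to a question of Klee~\cite{K69}. A matte wall scatters the ray in every direction. In a room with matte walls the light eventually gets everywhere, and the question is how many reflections this takes.

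Let $P$ be a simple polygon. A polygonal path in $P$ is a \emph{diffuse reflection path} if it turns only at boundary points that are not vertices of $P$, and each of its segments, endpoints aside, runs in the interior of $P$. The turns are called \emph{reflections}. The region that such paths reach from a given source with at most $k$ reflections is hard to describe. It can have holes already for $k=2$~\cite{BPS04}, and Aronov et al.~\cite{ADIY06} bound its complexity by $O(n^9)$, where $n$ is the number of vertices. Ghosh et al.~\cite{GG12} approximate the least number of reflections between two given points within a factor of three.

\paragraph{Results}
Let $D(n)$ be the least number such that, in every simple polygon with $n$ vertices, any two interior points are joined by a diffuse reflection path with at most $D(n)$ reflections. We give a new proof of the following theorem, which settled a conjecture of Aanjaneya, Bishnu, and Pal~\cite{ABP08}.

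\begin{theorem}[Barequet, Cannon, Fox-Epstein, Hescott, Souvaine, T\'oth, and Winslow~\cite{B16}]\label{thm:main}
For all $n\ge 3$, $D(n)=\lfloor n/2\rfloor-1$.
\end{theorem}

The original proof is the only one we know of. It grows a sequence of lit regions by two different rules, maintains four geometric invariants, and treats the boundaries of the regions by a limit argument. It then counts edges in a three-part induction that examines up to three consecutive regions at a time. In all it takes nine propositions, two lemmas, and two corollaries.

Several of its ideas are kept here: counting the edges that the light has reached, lighting a pocket from one end of its window, the notion of a \emph{saturated} window, and the zigzag example. Lemma~\ref{lem:dark} below isolates the geometry behind Propositions~5, 6, and~9 of~\cite{B16}. We also draw on Fox-Epstein, T\'oth, and Winslow~\cite{FTW16}, who work in general position and light an unsaturated pocket from a single point. They deduce from Theorem~\ref{thm:main} that a saturated pocket of size $m$ is lit after $\lfloor m/2\rfloor$ further reflections (their Lemma~3). They apply this by waiting until a pocket becomes saturated (their Lemmas~4 and~6).

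We reverse this deduction and take the bound for saturated pockets as the induction hypothesis. The window of a saturated pocket contains a point that behaves like a fresh light source (Lemma~\ref{lem:source}), so a single argument covers both the pocket and the whole polygon. As soon as the pocket containing the target is saturated and small enough, we discard the rest of the polygon and start again. What remains is one construction, one lemma on dark chords, and a count of triangles.

\paragraph{Related Results for Link Paths}
If a path may turn anywhere in the interior, then $\lfloor n/2\rfloor$ segments suffice between any two interior points, and this is tight; see Perles, Martini, and Kupitz~\cite{PMK13}. Theorem~\ref{thm:main} thus says that confining the turns to the walls costs nothing in the worst case. The paths in~\cite{PMK13} follow the boundary and turn around its reflex vertices, which light cannot do.

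\section{Preliminary Definitions}

Fix a closed simple polygon $P$ with $n$ vertices and a source $s\in\inter(P)$. The vertices may be collinear with one another and with $s$. The words \emph{vertex} and \emph{edge} always refer to $P$; other polygons have \emph{corners} and \emph{sides}. A \emph{wall point} is a point of $\partial P$ that is not a vertex, and an \emph{inner point} of a segment is a point other than its endpoints. A point $x$ \emph{sees} $y$ if all inner points of $xy$ lie in $\inter(P)$. A \emph{chord} joins two distinct points of $\partial P$ that see each other. Two distinct chords \emph{cross} if they have an inner point in common.

A point is \emph{lit at time $k$} if some diffuse reflection path with at most $k$ segments leads to it from $s$, and \emph{dark at time $k$} otherwise. If a wall point is lit at time $k$, then everything it sees is lit at time $k+1$. A chord is \emph{dark at time $k$} if both of its endpoints are wall points that are dark at time~$k$.

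A chord $ab$ from a vertex $a$ to a wall point $b$ cuts $P$ into two polygons. Such a polygon $U$ is a \emph{pocket} if its angle at $a$ is less than $\pi$; its angle at $b$ is always less than $\pi$. We call $ab$ the \emph{window} of $U$ and $b$ its \emph{anchor}. The \emph{size} $m(U)$ is the number of sides of $U$ other than the window. These sides are $m(U)-1\ge 1$ whole edges and a part of the edge through $b$. We also put $m(P)=n$. A pocket is \emph{saturated at time $k$} if, at that time, its anchor is lit and no dark chord crosses its window. It is then saturated at all later times.

\section{Fans and Pockets}

We first describe the visibility region of a point in the form that we need; see Fig.~\ref{fig:fan}. Let $Q=P$ and $q=s$, or let $Q$ be a pocket and $q$ either its anchor or an inner point of its window.

\paragraph{The fan}
Consider the rays from $q$ that start into $\inter(Q)$, and follow each until it first hits $\partial Q$. The finitely many rays that first hit a vertex are the \emph{spokes}. They split the other directions into open intervals. The rays of one interval all hit the same edge, and they sweep out a triangle, which we take to be closed, with \emph{apex} $q$ and with its \emph{base} on that edge. These triangles form the \emph{fan} of $q$ in $Q$.

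Take a spoke that hits the vertex $a'$. Neither edge at $a'$ points toward $q$, so at least one of them leaves the line $qa'$. On a side of the line to which an edge leaves, the triangle next to the spoke has a corner at $a'$. The triangle $\Delta$ on the other side has a corner $v$ on the spoke, at $a'$ or beyond it. If $v\ne a'$, we call $a'v$ a \emph{gap} of $\Delta$.

If $q$ is the anchor, the side $qa'$ of $Q$ at $q$ other than the window is the \emph{ledge} of the fan. The triangle $\Delta$ next to it also has a corner $v$ on the ray $qa'$, at $a'$ or beyond, and again $a'v$ is a \emph{gap} of $\Delta$ if $v\neq a'$. A triangle next to the window has a corner at the end of the window, because the angles of $Q$ at both ends are less than $\pi$.

\paragraph{The children}
For each gap $a'v$ of a triangle $\Delta$, choose an inner point $b'$ of the base of $\Delta$ close to $v$. The chord $a'b'$ runs through the interior of $\Delta$ and cuts off a polygon that contains the thin triangle $a'vb'$. We call this polygon a \emph{child} of the fan. If we turn about $a'$ from the gap away from $\Delta$, we meet an edge after an angle less than $\pi$, possibly zero. So, for $b'$ close enough to $v$, the child is a pocket with window $a'b'$, and $q$ sees its anchor $b'$.

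\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.95,font=\small]
\begin{scope}
\fill[black!12] (0,0)--(4.575,0)--(4.2,1.5)--(0.4,2.4)--cycle;
\draw[thick] (0,0)--(2,0)--(2.4,-1.3)--(4.9,-1.3)--(4.2,1.5)--(0.4,2.4);
\draw[dashed] (0,0)--(0.4,2.4) (2,0)--(4.475,0.4);
\draw[black!55] (0,0)--(4.2,1.5);
\draw[thick,dotted] (2,0)--(4.575,0);
\fill (0,0) circle (1.5pt) (4.475,0.4) circle (1.5pt);
\node[left] at (0,0) {$q=b$};
\node[left] at (0.4,2.4) {$a$};
\node[above] at (1.95,0) {$a'$};
\node[right] at (4.6,-0.05) {$v$};
\node[right] at (4.5,0.5) {$b'$};
\node[below] at (1,0) {ledge};
\node[below] at (3.4,0) {gap};
\node at (3.6,0.75) {$\Delta$};
\node at (3.6,-0.9) {child};
\end{scope}
\begin{scope}[xshift=9.3cm,yshift=-0.3cm]
\fill[black!12] (0,2.4)--(0.6,0.8)--(1.8,-0.8)--(-1.8,-0.8)--(-0.6,0.8)--cycle;
\draw[thick] (0,2.4)--(0.6,0.8)--(2.8,0.6)--(2.8,-0.8)--(-2.8,-0.8)--(-2.8,0.6)--(-0.6,0.8)--cycle;
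\draw[black!55] (0,1.6)--(0,2.4) (0,1.6)--(0.6,0.8) (0,1.6)--(-0.6,0.8);
\draw[thick,dotted] (0.6,0.8)--(1.8,-0.8) (-0.6,0.8)--(-1.8,-0.8);
\draw[dashed] (0.6,0.8)--(1.35,-0.8) (-0.6,0.8)--(-1.35,-0.8);
\draw (-2.8,0)--(2.8,-0.25);
\fill (0,1.6) circle (1.5pt) (1.35,-0.8) circle (1.5pt) (-1.35,-0.8) circle (1.5pt);
\node[below] at (0,1.5) {$q$};
\node at (0,0.4) {$\Delta$};
\node[left] at (-2.8,0) {$y$};
\node[right] at (2.8,-0.25) {$z$};
\end{scope}
\end{tikzpicture}
\caption{Fans are shaded, windows dashed, and gaps dotted. Left: the fan of the anchor of a pocket. Right: a fan of three triangles and a dark chord $yz$, as in Lemma~\ref{lem:dark}(a).}
\label{fig:fan}
\end{figure}

\begin{lemma}\label{lem:fan}
The children of the fan of $q$ in $Q$ lie in $Q$ and have disjoint interiors. Moreover:
\begin{itemize}\itemsep 0pt
\item[{\rm (a)}] An interior point of $Q$ that $q$ does not see is interior to a child. A wall point of $Q$ that $q$ does not see lies in a child or on the ledge.
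\item[{\rm (b)}] If there is a ledge, then $q$ sees a wall point of $Q$ that sees all of it.
\item[{\rm (c)}] The bases lie on distinct edges, and no child contains the whole of such an edge. If $q$ is the anchor, then $Q$ contains the whole of each such edge.
\end{itemize}
\end{lemma}

\begin{proof}
Cut the thin triangles $a'vb'$ off the union of the fan. Each side of the remaining polygon $K$ lies on $\partial Q$ or is the window of a child, so $K$ and the children tile $Q$. The apex sees every point of $K$ off the ledge, which gives (a). The ledge lies on a side of a triangle of the fan, and any inner point of the base of that triangle serves for (b).

If two rays of the fan hit wall points of the same edge, then so do all rays between them, since $Q$ has no holes. Hence the bases lie on distinct edges. Each of these edges contains a side of $K$, so it does not lie in a child. If $q$ is the anchor, no base lies on the edge through $q$, and all other edges that contribute a side to $Q$ lie wholly in $Q$.
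\end{proof}

The fan of $s$ in $P$ has at least three triangles, since each has an angle less than $\pi$ at $s$. A saturated pocket provides a substitute for $s$.

\begin{lemma}\label{lem:source}
Let $U$ be a pocket that is saturated at time $k$.
\begin{itemize}\itemsep 0pt
\item[{\rm (a)}] Every wall point or interior point of $U$ that sees an inner point of the window is lit at time $k+1$.
\item[{\rm (b)}] If $m(U)\ge3$, then some inner point of the window has a fan in $U$ with at least three triangles.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $y$ be such a point. The anchor is already lit, so assume that $y$ is not on the window. Then $y$ sees a whole interval of the window, and so it lies on a chord that crosses the window and contains no vertex. One endpoint of this chord is lit at time $k$, and it equals $y$ or sees $y$.

(b) Triangulate $U$, and let $abc$ be the triangle on the window $ab$. Since $U$ has at least four sides, $pc$ is a diagonal for some $p\in\{a,b\}$. Let $pcc'$ be the triangle on its other side. The angle of $U$ at $p$ is less than $\pi$, so an inner point of the window close enough to $p$ sees both $c$ and $c'$. Its fan has at least two spokes, and hence at least three triangles.
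\end{proof}

\section{Counting Triangles}

Let $Q=P$, $k=0$, and $q=s$; or let $Q$ be a pocket of size at least three that is saturated at time $k$, with $q$ as in Lemma~\ref{lem:source}(b). In either case the fan of $q$ has at least three triangles, and the wall points and interior points of $Q$ that $q$ sees are lit at time $k+1$.

\paragraph{Rounds}
In round~1 we draw the fan of $q$ in $Q$. Let $\mathcal U_j$ be the set of children of the fans of round $j$. In round $j+1$ we draw, in each pocket of $\mathcal U_j$, the fan of its anchor. Each anchor is seen by the previous apex, so the anchors of $\mathcal U_j$ are lit at time $k+j$. By Lemma~\ref{lem:fan}(b), the ledges of round $j$ are lit at time $k+j+1$. Applying Lemma~\ref{lem:fan}(a) round by round, we obtain:
\begin{equation}\label{eq:dark}
\begin{minipage}{0.86\textwidth}
\itshape At time $k+j$, every dark interior point of $Q$ is interior to a pocket of $\mathcal U_j$, and every dark wall point of $Q$ lies in a pocket of $\mathcal U_j$ or on a ledge of round $j$.
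\end{minipage}
\end{equation}
Let $N_j$ be the total number of triangles drawn in rounds $1,\dots,j$. By Lemma~\ref{lem:fan}(c), their bases lie on $N_j$ distinct edges, none of which is among the $m(U)-1$ whole edges of a pocket $U\in\mathcal U_j$. Therefore
\begin{equation}\label{eq:count}
m(U)\le m(Q)+1-N_j\qquad\text{for all }U\in\mathcal U_j .
\end{equation}
The next lemma shows that a round with few triangles leads to saturated pockets.

\begin{lemma}\label{lem:dark}
\leavevmode
\begin{itemize}\itemsep 0pt
\item[{\rm (a)}] If $N_1=3$, then all pockets of $\mathcal U_1$ are saturated at time $k+1$, or two of them have their anchors on the same edge.
\item[{\rm (b)}] Let $j\ge2$. If every fan of round $j$ is a single triangle, and their apexes all lie on one edge $e$, then all pockets of $\mathcal U_j$ are saturated at time $k+j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $j\geq 1$, and suppose that a pocket of $\mathcal U_j$ is not saturated at time $k+j$. Then a chord $yz$, dark at that time, crosses its window at a point $x$. This point is interior to a triangle $\Delta$ of round $j$. The chord lies in $Q$, since $Q$ is either $P$ or saturated.

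We claim that \emph{each of the segments $xy$ and $xz$ meets a gap or a ledge of round $j$}. By~\eqref{eq:dark}, the point $y$ lies on such a ledge or in a pocket of $\mathcal U_j$. In the latter case $xy$ passes from the window $a'b'$ of that pocket into its thin triangle $a'vb'$, and it must meet another side of this triangle. All points of $vb'$ except possibly $v$ are lit wall points, so it meets the gap $a'v$. The same holds for $z$.

(a) Round~1 has no ledge, so the chord meets gaps at points $y'$ and $z'$ on opposite sides of $x$. Its line misses $q$, as otherwise the chord would end at an inner point of the base of $\Delta$, which is lit. This line meets at most two spokes: if $q$ is on a window there are only two, and if $q=s$ there are three, which lie in no common half-plane bounded by a line through $q$. So $y'$ and $z'$ lie on the two spokes that bound $\Delta$. The chord cannot cross the base of $\Delta$, so $y',z'\in\Delta$. Neither point is a vertex, so both gaps are gaps of $\Delta$. The anchors of the two corresponding children lie on the base of $\Delta$.

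(b) The fans of round $j$ have no spokes, so all their gaps and ledges lie on the line of $e$. The chord meets this line on both sides of $x$, and hence $x$ is on the line. This is impossible, because $x$ is interior to $\Delta$ and the line contains a side of $\Delta$.
\end{proof}

\begin{proposition}\label{prop:main}
Let $Q=P$ and $k=0$, or let $Q$ be a pocket that is saturated at time $k$. Then every interior point of $Q$ is lit at time $k+\lfloor m(Q)/2\rfloor$.
\end{proposition}

\begin{proof}
We use induction on $m=m(Q)$. If $m=2$, then $Q$ is a triangular pocket and Lemma~\ref{lem:source}(a) applies. Let $m\ge3$ and $h=\lfloor m/2\rfloor$, draw the rounds as above, and suppose that $t\in\inter(Q)$ is dark at time $k+h$. By~\eqref{eq:dark}, $t$ is interior to a pocket $U_j\in\mathcal U_j$ for each $j=1,\dots,h$. For these $j$,
\begin{equation}\label{eq:unsat}
\text{if $N_j\ge 2j+1$, then $U_j$ is not saturated at time $k+j$.}
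\end{equation}
Indeed, \eqref{eq:count} gives $m(U_j)\le m-2j$, so if $U_j$ were saturated, the induction hypothesis would light $t$ at time $(k+j)+(h-j)$.

Since $m(U_h)\ge2$, inequality~\eqref{eq:count} gives $N_h\le m-1\le 2h$. As $N_1\ge3$, we have $h\ge2$, and there is a least $j\in\{2,\dots,h\}$ with $N_j\le 2j+1$.
\begin{itemize}
\item If $N_{j-1}\ge 2j$, then round $j$ draws at most one triangle. It draws a fan in $U_{j-1}$, so this is its only fan, the fan is a single triangle, and $N_j=2j+1$.
\item If $N_{j-1}\le 2j-1$, then $j=2$ by minimality, and $N_1=3$. By~\eqref{eq:unsat} and Lemma~\ref{lem:dark}(a), two pockets of $\mathcal U_1$ have their anchors on the same edge. Since $N_2\le5$, the fans of these anchors are the only fans of round~2, each is a single triangle, and $N_2=5$.
\end{itemize}
In both cases $N_j=2j+1$, and $U_j$ is saturated at time $k+j$ by Lemma~\ref{lem:dark}(b). This contradicts~\eqref{eq:unsat}.
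\end{proof}

\begin{restated}
For all $n\ge 3$, $D(n)=\lfloor n/2\rfloor-1$.
\end{restated}

\begin{proof}
Put $h=\lfloor n/2\rfloor$. By Proposition~\ref{prop:main} with $Q=P$, every interior point is reached from $s$ by a diffuse reflection path with at most $h$ segments, and so with at most $h-1$ reflections.

For the lower bound we use a zigzag, as in~\cite{B16}. For $i=0,\dots,h$, let $S_i$ be the vertical segment of length~$1$ with midpoint $p_i=(i,(-1)^i)$. Shrink $S_h$ to the point $p_h$ and, if $n$ is even, shrink $S_0$ to $p_0$. The convex hulls of $S_{i-1}\cup S_i$, for $i=1,\dots,h$, together form a simple polygon with $n$ vertices. Take interior points $s$ near $p_0$ and $t$ near $p_h$. Any polygonal path from $s$ to $t$ in this polygon visits $S_1,\dots,S_{h-1}$ in order. Counting $s$ and $t$, it thus passes in order through $h+1$ points whose second coordinates alternate in sign. The second coordinate is monotone along each segment, so the path has at least $h$ segments, and at least $h-1$ turns.
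\end{proof}

\section{Conclusion}

The bound $\lfloor n/2\rfloor-1$ reflects a simple alternative: either the light reaches more than two new edges per round on average, or the target soon lies in a saturated pocket and the argument starts afresh. Barequet et al.~\cite{B16} also prove a companion result, which we have not treated: if the two points may lie on the boundary, the tight bound is $\lfloor n/2\rfloor$ reflections for $n\ge4$. They ask, too, for the corresponding bound in polygons with holes. There a chord need not cut off a pocket, so the induction used here does not apply as it stands.

\begin{thebibliography}{9}

\bibitem{ABP08}
M.~Aanjaneya, A.~Bishnu, and S.~P. Pal, Directly visible pairs and illumination by reflections in orthogonal polygons, in \emph{Proc.\ 24th European Workshop on Computational Geometry}, 2008, pp.~241--244.

\bibitem{ADIY06}
B.~Aronov, A.~R. Davis, J.~Iacono, and A.~S.~C. Yu, The complexity of diffuse reflections in a simple polygon, in \emph{LATIN 2006}, LNCS 3887, Springer, 2006, pp.~93--104.

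\bibitem{B16}
G.~Barequet, S.~M. Cannon, E.~Fox-Epstein, B.~Hescott, D.~L. Souvaine, C.~D. T\'oth, and A.~Winslow, Diffuse reflection diameter in simple polygons, \emph{Discrete Applied Mathematics} 210 (2016), 123--132. Statement numbers refer to arXiv:1302.2271.

\bibitem{BPS04}
S.~Brahma, S.~P. Pal, and D.~Sarkar, A linear worst-case lower bound on the number of holes inside regions visible due to multiple diffuse reflections, \emph{Journal of Geometry} 81 (2004), 5--14.

\bibitem{FTW16}
E.~Fox-Epstein, C.~D. T\'oth, and A.~Winslow, Diffuse reflection radius in a simple polygon, \emph{Algorithmica} 76 (2016), 910--931. Statement numbers refer to arXiv:1402.5303.

\bibitem{GG12}
S.~K. Ghosh, P.~P. Goswami, A.~Maheshwari, S.~C. Nandy, S.~P. Pal, and S.~Sarvattomananda, Algorithms for computing diffuse reflection paths in polygons, \emph{The Visual Computer} 28 (2012), 1229--1237.

\bibitem{K69}
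V.~Klee, Is every polygonal region illuminable from some point?, \emph{American Mathematical Monthly} 76 (1969), 180.

\bibitem{PMK13}
M.~A. Perles, H.~Martini, and Y.~S. Kupitz, On the polygonal diameter (= link diameter) of the interior, resp.\ exterior, of a simple closed polygon in the plane, \emph{Discrete Applied Mathematics} 161 (2013), 1576--1585.

\bibitem{T95}
G.~W. Tokarsky, Polygonal rooms not illuminable from every point, \emph{American Mathematical Monthly} 102 (1995), 867--879.

\end{thebibliography}

\end{document}
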